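\documentclass[10pt, reqno]{amsart}

\usepackage{fullpage}
\usepackage{amsmath, amsthm, amssymb, enumitem}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{chunk}[equation]{}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\ab}{\mathsf{Ab}}
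\newcommand{\Zg}{\mathsf{Zg}}
\newcommand{\Def}{\mathsf{Def}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\h}{\mathsf{h}}
\newcommand{\mc}[1]{\mathcal{#1}}

\title{A generating theorem for the stable homotopy category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Freyd's generating hypothesis predicts that a map of finite spectra is null once it vanishes on spheres. We prove this statement with the spheres replaced by the complex Grassmannians, or by the iterated loop spaces of spheres. Underlying this is a splitting theorem: after suspension, every $p$-complete finite spectrum is a wedge summand of the $p$-completed dual of $BU$, and also of that of $QS^0$. We deduce that finite spectra with even cells and their suspensions test natural transformations between definable functors on spectra, and give a dense subset of the Ziegler spectrum. The generating hypothesis itself remains open. We show that it is equivalent to its special case for graded maps between complexes with even cells.
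\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
A large category is usually studied through a small family of test objects. In the stable homotopy category $\Sp$ these are the spheres. They suffice for questions about the triangulated structure: a natural transformation between coproduct preserving triangulated functors on $\Sp$ is invertible as soon as it is invertible on spheres, as one sees by attaching cells.

Many functors of interest are not triangulated, and for them cell induction is unavailable. Bird and Williamson \cite{BW} isolated the class of \emph{definable} functors, namely the additive functors which preserve products, coproducts and pure triangles. These transport the pure structure of a compactly generated triangulated category, which is encoded in its Ziegler spectrum \cite{krsmash,krcoh}. In this paper we ask which spectra suffice to test definable functors. In topological terms, we ask for explicit dense subsets of the Ziegler spectrum of $\Sp$.

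For the spheres this is an old problem. Call a map of spectra a \emph{ghost} if it induces zero on homotopy groups. Freyd's \emph{generating hypothesis} \cite{Freyd} asserts that every ghost between finite spectra is null, and it holds if and only if the spheres test definable functors (Proposition~\ref{dictionary}). It has been open since 1965. Devinatz \cite{Devinatz} obtained a partial result at chromatic height one for maps into a sphere, and Hovey \cite{Hovey} found a number of consequences and reformulations. Its analogues are usually false. This is so in derived categories of commutative rings \cite{Lockridge} and in stable module categories \cite{BCCM}. By recent work it is also so for $BP_*BP$-comodules and cellular motivic spectra \cite{MaXu}, and for $G$-spectra for every nontrivial finite group $G$ \cite{MSXZ}.

We do not settle the generating hypothesis. We prove that its conclusion holds for two other classical families of spaces.

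\subsection*{The generating theorem}
We identify a pointed space with its suspension spectrum.

\begin{thmx}[\ref{generating}]\label{thmA}
For a map $f\colon X\to Y$ of finite spectra the following are equivalent:
\begin{enumerate}
\item $f=0$;
\item $fg=0$ for every map $g\colon \Sigma^{j}\Gr_k(\CC^n)_+\to X$, where $j\in\Z$ and $0\leq k\leq n$;
\item $fg=0$ for every map $g\colon \Sigma^{j}\Omega^mS^{m+n}\to X$, where $j\in \Z$ and $m,n\geq 1$.
\end{enumerate}
\end{thmx}

Since $\Omega S^{1+n}$ is stably a wedge of spheres, Freyd's hypothesis says that $m=1$ is enough in (3), or that $k=0$ is enough in (2). Condition (2) is the more surprising one. Grassmannians have cells only in even dimensions, and yet they detect every map between torsion complexes. Nothing of this kind happens in algebra: a perfect complex concentrated in even degrees is a sum of shifted projectives, so the analogue of (2) already fails over $\Z$.

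Freyd showed that his hypothesis would turn the category of finite spectra into a category of modules. The corresponding statement for Grassmannians is now a theorem. For any spectrum $E$ and finite spectrum $Y$, maps $E\to Y_p$ to the $p$-completion correspond bijectively to the transformations of cohomology of Grassmannians which are natural for stable maps (Theorem~\ref{full}).

\subsection*{A universal dual}
The generating hypothesis predicts that every $p$-complete finite spectrum is a summand of a product of $p$-complete spheres, that is, of the completed dual of a wedge of spheres. We show that the dual of a single familiar space has this property.

\begin{thmx}[\ref{splitting}]\label{thmB}
Let $p$ be a prime, let $Z$ be $BU$ or $QS^0$, and let $X$ be any finite spectrum. For all sufficiently large $j$, the spectrum $\Sigma^jX_p$ is a wedge summand of $F(Z_+,\Sph_p)$.
\end{thmx}

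In fact the maps $\Sigma^jX_p\to F(Z_+,\Sph_p)$ form a compact group, and almost all of them are split monomorphisms.

Theorems~\ref{thmA} and~\ref{thmB} both come from the construction in Section~\ref{sec:universal}, which has three stages. We first embed the homology of a given finite complex, with coefficients in a finite $p$-torsion spectrum, into that of a finite $p$-group. We then realise this group as a retract of a Weyl group in a symmetric group $\Sym_k$, so that the Segal conjecture converts its homology into stable cohomotopy of $B\Sym_k$. Finally we transfer from $\Sym_k$ to $U(k)$, and use geometric fixed points to see that nothing is lost.

The ingredients have the following sources. The first stage is in the spirit of the Kan--Thurston theorem \cite{KT} and its cubical form \cite{Leary}. It combines the stable splitting of polyhedral products \cite{BBCG} with Lorensen's theorem on right-angled Artin groups \cite{Lorensen}. The other stages rest on Carlsson's proof of the Segal conjecture \cite{Carlsson}. The closest earlier work on the spaces in Theorem~\ref{thmB} is that of Feshbach, who studied the stable cohomotopy of classifying spaces of compact Lie groups \cite{FeshbachSegal}, and used the Segal conjecture to produce essential maps from $BU$ to the cokernel of $J$ \cite{FeshbachJ}. What we add is that this source of maps is rich enough to see every finite spectrum.

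\subsection*{Definable functors and the Ziegler spectrum}
Call a finite spectrum \emph{even} if it can be built from cells of even dimension. Duals of Grassmannians are even, and so we obtain the following answer to our initial question.

\begin{thmx}[\ref{density}]\label{thmC}
No proper definable subcategory of $\Sp$ contains all even finite spectra and their suspensions. A natural transformation between definable functors on $\Sp$ is invertible if it is invertible on these spectra. The indecomposable summands of their completions are dense in the Ziegler spectrum of $\Sp$.
\end{thmx}

Lastly, we reduce Freyd's problem to torsion-free complexes, and to a question about vector bundles.

\begin{thmx}[\ref{reduction}]\label{thmD}
The following are equivalent:
\begin{enumerate}
\item the generating hypothesis holds;
\item every ghost $\Sigma^jE\to E'$ with $E$ and $E'$ even finite spectra is null;
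\item for every prime $p$, a characteristic class of stable complex vector bundles with values in a finite $p$-torsion spectrum is zero if its characteristic numbers on all closed stably framed manifolds are zero.
\end{enumerate}
\end{thmx}

\section{Preliminaries}
Here we fix notation and state the results from the literature on which the proofs depend. Background on purity may be found in \cite{BW,CS,krsmash,krcoh}, and on equivariant spectra in \cite{LMS}.

\subsection{Purity and completion}
\begin{chunk}\label{notation}
We write $[-,-]$ for maps in $\Sp$, $\otimes$ for the smash product, $\Sph$ for the sphere spectrum, and $D=F(-,\Sph)$. For spectra $X$ and $E$ we put $X_j(E)=\pi_j(X\otimes E)$, and for a space $Z$ we put $X^j(Z)=[Z_+,\Sigma^jX]$. Given a prime $p$, we denote the $p$-completion of $E$ by $E_p$ and set
\[
D_pZ=F(Z_+,\Sph_p).
\]
If $X$ is finite then $X_0(D_pZ)=(X_p)^0(Z)$. If $X$ and $Y$ are finite then $[X,Y]$ is finitely generated and $[X,Y_p]=[X,Y]\otimes\Z_p$. In particular, a nonzero map $X\to Y_p$ remains nonzero in $Y/p^a$ for large $a$.
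\end{chunk}

\begin{chunk}\label{torsion}
A finite spectrum $X$ is \emph{$p$-torsion} if its identity is killed by a power of $p$. Such an $X$ is $p$-complete, its homotopy groups are finite $p$-groups, and $X_*(E)=X_*(E_p)$ for all $E$. Suppose that $Z$ is the homotopy colimit of a sequence of spaces $Z_n$ which have the homotopy types of finite complexes. The groups $X^j(Z_n)$ are then finite, so the Milnor sequence gives $X^j(Z)=\varprojlim X^j(Z_n)$.
\end{chunk}

\begin{chunk}\label{pure}
A map $u$ of spectra is a \emph{pure monomorphism} if $[X,u]$ is injective for each finite $X$. By duality this means that $X_0(u)$ is injective for each finite $X$. A spectrum is \emph{pure injective} if all pure monomorphisms out of it split.

The Brown--Comenetz dual $IE$ of a spectrum $E$ is defined by $[-,IE]=\Hom(\pi_0(-\otimes E),\Q/\Z)$, and it is pure injective, see \cite{CS}. If $K$ is finite then $K\to IIK$ is a $p$-adic equivalence. Hence $K_p\simeq I(\Sigma^{-1}\Sph/p^\infty\otimes IK)$ is pure injective.
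\end{chunk}

\begin{lem}\label{criterion}
Let $\theta\colon K\to E$ be a map from a finite spectrum to a $p$-complete spectrum. If $X_0(\theta)$ is injective for every finite $p$-torsion spectrum $X$, then the extension $K_p\to E$ of $\theta$ is a split monomorphism.
\end{lem}
\begin{proof}
Let $X$ be any finite spectrum and let $0\neq x\in X_0(K_p)$. By \eqref{notation}, the image of $x$ in $(X/p^a)_0(K_p)=(X/p^a)_0(K)$ is nonzero for some $a$. It is then nonzero in $(X/p^a)_0(E)$, so $x$ is nonzero in $X_0(E)$. Thus $K_p\to E$ is a pure monomorphism, and it splits by \eqref{pure}.
\end{proof}

\subsection{The Segal conjecture}
\begin{chunk}\label{equivariant}
Let $G$ be a compact Lie group. We regard a spectrum $X$ as a genuine $G$-spectrum by inflation and write $\pi_0^G(X)=[\Sph,X]^G$. The map $X\to F(EG_+,X)$ induces
\[
c_G\colon \pi_0^G(X)\to X^0(BG),
\]
which commutes with restriction along group homomorphisms.

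For a closed subgroup $N\leq G$ there is an equivariant Becker--Gottlieb transfer $\tau\colon\Sph\to G/N_+$, see \cite{BG} and \cite[Chapters IV and V]{LMS}. Its composite with the collapse map $G/N_+\to\Sph$ is the Euler characteristic $\chi(G/N_+)$, that is, the trace of the identity of the dualisable $G$-spectrum $G/N_+$. An element $w\in\pi_0^N(X)$ is adjoint to a $G$-map $\widehat w\colon G/N_+\to X$, and one puts $\tr_N^G(w)=\widehat w\circ\tau$. The Borel construction of $\tau$ is a stable map $BG_+\to BN_+$. It induces a transfer $X^0(BN)\to X^0(BG)$, and $c_G\tr_N^G=\tr_N^Gc_N$.

If $G$ is finite with Sylow $p$-subgroup $P$, then $BG_+\to BP_+\to BG_+$ is a $p$-local equivalence. So for $p$-local $X$, the transfer $X^0(BP)\to X^0(BG)$ is surjective and the restriction $X^0(BG)\to X^0(BP)$ is injective.
\end{chunk}

\begin{chunk}\label{geometric}
For a normal subgroup $A$ of a finite group $Q$, geometric fixed points give a symmetric monoidal functor $\Phi^A$ from $Q$-spectra to $Q/A$-spectra. It is left inverse to inflation, and it sends the suspension spectrum of a pointed $Q$-space to that of its $A$-fixed subspace.
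\end{chunk}

We use the Segal conjecture in two forms. For the second, see \cite[Corollary 7.4]{Ragnarsson}.

\begin{thm}[Carlsson \cite{Carlsson}]\label{segal}
Let $p$ be a prime.
\begin{enumerate}
\item If $Q$ is a finite $p$-group and $X$ is a finite $p$-torsion spectrum, then $c_Q\colon\pi_0^Q(X)\to X^0(BQ)$ is an isomorphism.
\item If $G$ is a finite group, then
\[
D_pBG\simeq\bigvee_{(H)}\bigl(B(N_G(H)/H)_+\bigr)_p,
\]
where $H$ runs over the conjugacy classes of $p$-subgroups of $G$.
\end{enumerate}
\end{thm}

\section{The universality of the dual of $BU$}\label{sec:universal}
This section contains the construction on which the paper is based. We fix a prime $p$ throughout.

By a \emph{finite suspension} we mean a spectrum equivalent to $\Sigma|L|$ for a nonempty finite simplicial complex $L$. A finite wedge of finite suspensions is a finite suspension. If $X$ is any finite spectrum, then $\Sigma^jX$ is a finite suspension for all large $j$.

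\begin{defn}\label{def:universal}
A family $\mc{Z}$ of spaces is \emph{$p$-universal} if, for every finite suspension $K$ and every finite $p$-torsion spectrum $X$, there are a space $Z\in\mc{Z}$ and a map $\theta\colon K\to D_pZ$ such that $X_0(\theta)$ is injective. A space $Z$ is $p$-universal if the family $\{Z\}$ is.
\end{defn}

\begin{thm}\label{universal}
The families $\{B\Sym_k\}_{k\geq1}$ and $\{BU(k)\}_{k\geq 1}$ are $p$-universal. So is each of the spaces $BU$ and $QS^0$.
\end{thm}

\subsection{The proof of Theorem \ref{universal}}
We begin by splitting a finite suspension off a suitable aspherical complex.

\begin{chunk}\label{polyhedral}
Let $L$ be a nonempty simplicial complex with vertex set $\{1,\dots,m\}$, and count the empty set as a simplex. For a pair of spaces $(B,C)$ the polyhedral product is
\[
(B,C)^L=\bigl\{x\in B^m : \{i: x_i\notin C\}\text{ is a simplex of }L\bigr\}.
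\]
After barycentric subdivision we may assume that $L$ is a flag complex. Then $(S^1,\{1\})^L$ is aspherical, and its fundamental group is the right-angled Artin group $\Gamma$ of the $1$-skeleton of $L$, see \cite{CD}.

Let $\mu_n\subset S^1$ be the group of $n$th roots of unity, and put $M=(S^1,\mu_p)^L$. The coordinatewise $p$th power map exhibits $M$ as the covering of $(S^1,\{1\})^L$ associated with the surjection $\Gamma\to(\Z/p)^m$. So $M$ is a finite aspherical complex, and $\pi=\pi_1M$ is normal of index $p^m$ in $\Gamma$.
\end{chunk}

The next lemma is an instance of the splitting in \cite{BBCG}. We include the short argument.

\begin{lem}\label{retractM}
The spectrum $\Sigma|L|$ is a retract of $M_+$.
\end{lem}
\begin{proof}
The arc between two consecutive $p$th roots of unity, with its endpoints, is a retract of the pair $(S^1,\mu_p)$. Hence $R=([0,1],\{0,1\})^L$ is a retract of $M$. We base $R$ at the origin.

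Let $R_i=\{x\in R:x_i=0\}$. Setting the $i$th coordinate equal to zero is a retraction $R\to R_i$ which maps every $R_l$ into itself. The image of $R_i$ in $R/(R_1\cup\dots\cup R_{i-1})$ is therefore a retract, and so the map which collapses it has a stable section. By induction, $R/(R_1\cup\dots\cup R_m)$ is a stable retract of $R$.

This quotient is the one-point compactification of the set of $x\in(0,1]^m$ for which $\{i:x_i\neq1\}$ is a simplex. The map $x\mapsto(-\log x_i)_i$ identifies that set with the infinite cone on $|L|$ in $\R^m$. The one-point compactification of this cone is the suspension of $|L|$.
\end{proof}

\begin{prop}\label{pgroup}
Let $K$ be a finite suspension and $X$ a finite $p$-torsion spectrum. There are a finite $p$-group $W$ and a map $\alpha\colon K\to BW_+$ such that $X_0(\alpha)$ is injective.
\end{prop}
\begin{proof}
Write $K=\Sigma|L|$ and use the notation of \eqref{polyhedral}. Let $N$ run over the normal subgroups of $\Gamma$ which have $p$-power index and lie in $\pi$. By \cite[Theorem 2.6]{Lorensen}, a right-angled Artin group has the same mod $p$ cohomology as its pro-$p$ completion. In other words,
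\[
\varinjlim_N H^*(\Gamma/N;V)\to H^*(\Gamma;V)
\]
is an isomorphism for the trivial module $V=\F_p$. Since $\Gamma/\pi$ is a $p$-group, the module $\F_p[\Gamma/\pi]$ has a finite filtration by trivial modules. The five lemma therefore gives the same conclusion for $V=\F_p[\Gamma/\pi]$. By Shapiro's lemma, $\varinjlim H^*(\pi/N;\F_p)\cong H^*(\pi;\F_p)$.

Now consider, for a spectrum $E$, the map
\begin{equation}\label{comparison}
E_*(M_+)\to\varprojlim_N E_*\bigl(B(\pi/N)_+\bigr).
\end{equation}
By linear duality we have just shown that it is an isomorphism for $E=H\F_p$. Suppose that $E$ has finitely many nonzero homotopy groups, each a finite $p$-group. Then all the homology groups in \eqref{comparison} are finite in each degree. Inverse limits are exact on systems of finite groups, so \eqref{comparison} is an isomorphism by induction on the order of $\pi_*E$.

For every space $Z$ we have $X_0(Z_+)=(\tau_{\leq0}X)_0(Z_+)$. Thus \eqref{comparison} is an isomorphism in degree zero for $E=X$. The group $X_0(M_+)$ is finite, so it injects into $X_0(BW_+)$ for some $W=\pi/N$. Let $\alpha$ be the composite of $M_+\to BW_+$ with the split monomorphism $K\to M_+$ of Lemma~\ref{retractM}.
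\end{proof}

The second stage passes from the homology of an arbitrary $p$-group to the cohomotopy of a symmetric group.

\begin{prop}\label{symmetric}
For every finite $p$-group $W$ there is a $k$ such that $(BW_+)_p$ is a retract of $D_pB\Sym_k$.
\end{prop}
\begin{proof}
By Frucht's theorem \cite{Frucht}, $W$ is the automorphism group of a nonempty finite simple graph. Let $V$ be its vertex set. Let $\mc{S}$ be the set of its vertices and edges, viewed as subsets of $V$ with one or two elements. Put
\[
\Omega=\coprod_{s\in\mc{S}}\F_p^{\,s},\qquad k=|\Omega|,
\]
and identify $\Sym_k$ with the symmetric group of $\Omega$. The group $H=\F_p^{\,V}$ acts on each $\F_p^{\,s}$ by translation, through the coordinate projection. This action on $\Omega$ is faithful, so $H$ is a $p$-subgroup of $\Sym_k$.

The orbits of $H$ are the sets $\F_p^{\,s}$. The kernel of the action on $\F_p^{\,s}$ is $H_s=\F_p^{\,V\setminus s}$, and $H_s\subseteq H_t$ if and only if $t\subseteq s$. An element of the normaliser $N$ of $H$ permutes the orbits, preserving their sizes and the inclusions among their kernels. It therefore induces an automorphism of the graph, and we obtain a homomorphism $N/H\to W$.

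Conversely, $W$ acts on $\Omega$ by transport of coordinates. This action normalises $H$ and provides a section of $N/H\to W$. So $BW$ is a retract of $B(N/H)$, and the claim follows from Theorem~\ref{segal}(2).
\end{proof}

\begin{chunk}\label{setupU}
For the third stage let $G=U(k)$. Let $N=U(1)\wr\Sym_k$ be the group of monomial matrices and $\varepsilon\colon N\to\Sym_k$ the projection. The dual of the composite $BG_+\to BN_+\to(B\Sym_k)_+$ of the transfer with $B\varepsilon$ is a map
\[
t\colon D_pB\Sym_k\to D_pBU(k).
\]
To study it, choose a Sylow $p$-subgroup $P$ of $\Sym_k$, viewed as a group of permutation matrices. Let $A=(\mu_{p^2})^k$, viewed as a group of diagonal matrices. Then $Q=A\rtimes P$ is a finite $p$-subgroup of $N$.
\end{chunk}

\begin{lem}\label{fixedpoint}
The only point of $G/N$ fixed by $A$ is the identity coset.
\end{lem}
\begin{proof}
The points of $G/N$ are the unordered decompositions of $\CC^k$ into orthogonal lines. Suppose that $A$ preserves such a decomposition. Let $\sigma_i\in A$ multiply the $i$th coordinate by a primitive $p^2$th root of unity $\zeta$ and fix the other coordinates.

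If $\sigma_i$ permutes $\ell\geq2$ of the lines cyclically, then its eigenvalues include all $\ell$th roots of some nonzero number. Its only eigenvalues are $1$ and $\zeta$, so this forces $\ell=2$ and $\zeta=-1$, which is false. Hence each line is invariant under every $\sigma_i$, and so it is a coordinate axis.
\end{proof}

\begin{lem}\label{recover}
For every spectrum $X$ and every $z\in\pi_0^{\Sym_k}(X)$ we have
\[
\Phi^A\bigl(\res^G_Q\,\tr_N^G\,\varepsilon^*z\bigr)=\res^{\Sym_k}_Pz\quad\text{in }\pi_0^P(X).
\]
\end{lem}
\begin{proof}
Put $w=\varepsilon^*z$, so that $\tr_N^Gw=\widehat w\tau$ as in \eqref{equivariant}. Let $i\colon\Sph\to G/N_+$ be the $N$-equivariant inclusion of the identity coset, and let $q\colon G/N_+\to\Sph$ be the collapse map. Then $\widehat w i=w$ and $qi=1$.

Restrict all of these maps to $Q$. By Lemma~\ref{fixedpoint}, $\Phi^A(i)$ is an equivalence, and its inverse is $\Phi^A(q)$. Therefore
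\[
\Phi^A(\widehat w\tau)=\Phi^A(\widehat wi)\circ\Phi^A(q\tau)=\Phi^A(\res^N_Qw)\circ\Phi^A\bigl(\chi(G/N_+)\bigr).
\]
As $\Phi^A$ is symmetric monoidal, the second factor is $\chi((G/N)^A_+)=\chi(\Sph)=1$. The class $\res^N_Qw$ is the inflation of $\res^{\Sym_k}_Pz$ along $Q\to Q/A=P$. So the first factor is $\res^{\Sym_k}_Pz$, by \eqref{geometric}.
\end{proof}

\begin{prop}\label{unitary}
The map $X_0(t)$ is injective for every finite $p$-torsion spectrum $X$.
\end{prop}
\begin{proof}
The map in question is $\tr_N^G\varepsilon^*\colon X^0(B\Sym_k)\to X^0(BG)$. Let $x$ be in its kernel. The transfer from $X^0(BP)$ is surjective by \eqref{equivariant}, and $c_P$ is surjective by Theorem~\ref{segal}(1). Hence $x=c_{\Sym_k}(z)$ for some $z\in\pi_0^{\Sym_k}(X)$. We then have
\[
c_Q\bigl(\res^G_Q\,\tr_N^G\,\varepsilon^*z\bigr)=\res^G_Q\,\tr_N^G\,\varepsilon^*x=0.
\]
Since $Q$ is a finite $p$-group, $c_Q$ is injective, and so $\res^G_Q\tr_N^G\varepsilon^*z=0$. Lemma~\ref{recover} gives $\res^{\Sym_k}_Pz=0$. It follows that $x$ restricts to zero on $BP$, and so $x=0$ by \eqref{equivariant}.
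\end{proof}

\begin{proof}[Proof of Theorem~\ref{universal}]
Given $K$ and $X$, choose $W$ by Proposition~\ref{pgroup} and then $k$ by Proposition~\ref{symmetric}. By those results and Proposition~\ref{unitary}, each of the maps
\[
K\longrightarrow(BW_+)_p\longrightarrow D_pB\Sym_k\xrightarrow{\ t\ }D_pBU(k)
\]
is injective on $X_0$. This proves the first assertion.

The maps $BU(k)_+\to BU_+$ and $(B\Sym_k)_+\to(B\Sym_\infty)_+$ are stably split monomorphisms, see \cite{MP,SnaithBU}. Moreover $B\Sym_\infty$ is stably equivalent to a component of $QS^0$ by the Barratt--Priddy--Quillen theorem \cite{BP}. Thus $D_pBU(k)$ is a retract of $D_pBU$, and $D_pB\Sym_k$ is a retract of $D_pQS^0$. This proves the second assertion.
\end{proof}

\subsection{From injectivity to splitting}
The map $\theta$ in Definition~\ref{def:universal} depends on $X$. When the family consists of one space, a measure argument produces a map which works for all $X$ at once.

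\begin{chunk}\label{haar}
Let $Z$ be a countable CW complex, written as an increasing union of finite subcomplexes $Z_n$, and let $K$ be a finite spectrum. The groups $[K,D_pZ_n]$ are finitely generated $\Z_p$-modules. They are compact, so their $\varprojlim^1$ vanishes in every degree, and
\[
[K,D_pZ]=\varprojlim_n\,[K,D_pZ_n]
\]
is a compact abelian group. We give it the Haar probability measure.
\end{chunk}

\begin{thm}\label{splitting}
Let $Z$ be a $p$-universal space with the homotopy type of a countable CW complex, such as $BU$ or $QS^0$. Let $K$ be a finite suspension. Then almost every map $K\to D_pZ$ extends to a split monomorphism $K_p\to D_pZ$. In particular $K_p$ is a wedge summand of $D_pZ$.
\end{thm}
\begin{proof}
Let $X$ be a finite $p$-torsion spectrum and let $0\neq x\in X_0(K)$. The homomorphism
\[
e_x\colon[K,D_pZ]\to X^0(Z)=\varprojlim_n X^0(Z_n),\qquad \theta\mapsto\theta_*x,
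\]
is continuous, so its kernel is closed.

We claim that its image is infinite. For $r\geq1$, apply universality to the wedge of $r$ copies of $K$. This gives maps $\theta_1,\dots,\theta_r\colon K\to D_pZ$ such that
\[
X_0(K)^{r}\to X^0(Z),\qquad (x_1,\dots,x_r)\mapsto\textstyle\sum_i(\theta_i)_*x_i,
\]
is injective. The elements $e_x(\theta_1),\dots,e_x(\theta_r)$ are then distinct, which proves the claim.

So $\ker e_x$ is a closed subgroup of infinite index, and it has measure zero. Up to isomorphism there are only countably many pairs $(X,x)$. Almost every $\theta$ therefore lies outside all of these kernels, and Lemma~\ref{criterion} applies to any such $\theta$.
\end{proof}

\begin{rem}
If $K$ is $p$-torsion, then no completion is needed. Indeed, $D_pZ$ is the $p$-completion of $D(Z_+)$, and every map $K\to D_pZ$ lifts to $D(Z_+)$. Hence every finite $p$-torsion spectrum is, after suspension, a wedge summand of $D(BU_+)$ itself.
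\end{rem}

\section{The generating theorem}
We now use universality to detect maps. Afterwards we describe the resulting algebraic model for finite spectra, and return to Freyd's problem.

\subsection{Detecting maps of finite spectra}
\begin{defn}
A set $\mc{G}$ of spectra \emph{detects maps} if, for every nonzero map $f\colon X\to Y$ of finite spectra, there are $G\in\mc{G}$, $j\in\Z$ and $g\colon\Sigma^jG\to X$ with $fg\neq0$.
\end{defn}

\begin{lem}\label{class}
Let $f\colon X\to Y$ be a nonzero map of finite spectra with $Y$ $p$-torsion, and denote its extension to $X_p$ also by $f$. Let $\mc{Z}$ be a $p$-universal family. Then there are $Z\in\mc{Z}$ and a class $c\in(X_p)^*(Z)$ with $f_*c\neq0$ in $Y^*(Z)$.
\end{lem}
\begin{proof}
After desuspending $f$ we may assume that $K=DX$ is a finite suspension. Let $\eta\in X_0(K)=[X,X]$ be the identity. Then $f_*\eta\in Y_0(K)=[X,Y]$ is $f$, which is nonzero. Choose $\theta\colon K\to D_pZ$ with $Y_0(\theta)$ injective, and put $c=\theta_*\eta$. Then $f_*c=\theta_*f_*\eta\neq0$.
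\end{proof}

Let $C_k(\R^m)$ denote the space of $k$-element subsets of $\R^m$. It has the homotopy type of a finite complex.

\begin{thm}\label{generating}
Each of the following sets detects maps:
\begin{enumerate}
\item the Grassmannians $\Gr_k(\CC^n)_+$, for $0\leq k\leq n$;
\item the configuration spaces $C_k(\R^m)_+$, for $k\geq1$ and $m\geq2$;
\item the iterated loop spaces $\Omega^mS^{m+n}$, for $m,n\geq1$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $f\colon X\to Y$ be a nonzero map of finite spectra. As $[X,Y]$ is finitely generated, there is a prime power $p^a$ which does not divide $f$. The composite $X\to Y\to Y/p^a$ is then nonzero, so we may assume that $Y$ is $p$-torsion.

By Theorem~\ref{universal} and Lemma~\ref{class}, there are $k$ and $c\in(X_p)^*(BU(k))$ with $f_*c\neq0$. By \eqref{torsion}, $f_*c$ has nonzero restriction to some $\Gr=\Gr_k(\CC^n)$. Thus the $\Z_p$-linear map
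\[
f_*\colon X^*(\Gr)\otimes\Z_p\to Y^*(\Gr)
\]
is nonzero, and so it is nonzero on $X^*(\Gr)$. This proves (1). The same argument proves (2), because $B\Sym_k$ is the homotopy colimit over $m$ of the spaces $C_k(\R^m)$.

For (3), fix $k$ and $m\geq 2$, and let $\xi$ be the real vector bundle on $C=C_k(\R^m)$ associated with the permutation representation of $\Sym_k$. By Snaith's splitting \cite{Snaith}, the Thom spectrum of $n\xi$ is a stable retract of $\Omega^mS^{m+n}$ for every $n\geq1$. The bundle $\xi$ is pulled back from $B\Sym_k$, so its rational Pontryagin classes vanish. Since $C$ is homotopy finite, the class of $\xi$ in $\widetilde{KO}(C)$ therefore has finite order $n$. For this $n$ the Thom spectrum is $\Sigma^{nk}C_+$. Hence (3) follows from (2).
\end{proof}

\subsection{Finite spectra as modules}
\begin{chunk}
Let $\mc{G}r$ be the full subcategory of $\Sp$ on the spectra $\Sigma^j\Gr_k(\CC^n)_+$. Let $\mathsf{Mod}(\mc{G}r)$ be the category of additive functors $\mc{G}r^{\mathrm{op}}\to\ab$. The functor
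\[
\h\colon\Sp\to\mathsf{Mod}(\mc{G}r),\qquad E\mapsto[-,E]|_{\mc{G}r},
\]
records the $E$-cohomology of the Grassmannians together with the action of the stable maps between them.
\end{chunk}

The passage from faithfulness to fullness in the next proof follows the arguments given for spheres, conditionally on the generating hypothesis, in \cite{Freyd,Hovey}.

\begin{thm}\label{full}
Let $Y$ be a finite spectrum and $p$ a prime. Then $\h Y_p$ is an injective module, and for every spectrum $E$ the map
\[
[E,Y_p]\to\Hom(\h E,\h Y_p)
\]
is bijective. In particular, two $p$-complete finite spectra are equivalent if and only if their images under $\h$ are isomorphic.
\end{thm}
\begin{proof}
For $G\in\mc{G}r$ put $J_G=I(DG)$, so that $[E,J_G]=\Hom([G,E],\Q/\Z)$. The module $\h J_G$ represents the exact functor $M\mapsto\Hom(M(G),\Q/\Z)$. It is therefore injective, and $[E,J_G]\to\Hom(\h E,\h J_G)$ is bijective. Both properties pass to products and retracts.

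Let $u\colon Y_p\to J$ be the product of all maps from $Y_p$ to spectra of the form $J_G$. Then $\h u$ is a monomorphism, since $\Q/\Z$ cogenerates abelian groups. By \eqref{pure}, it suffices to show that $u$ is a pure monomorphism.

Let $f\colon X\to Y_p$ satisfy $uf=0$, with $X$ finite. Then $\h f=0$. By Theorem~\ref{generating}(1), the composite $X\to Y_p\to Y/p^a$ is null for every $a$. Hence $f=0$, by \eqref{notation}.
\end{proof}

\subsection{A reduction of the generating hypothesis}
\begin{chunk}\label{numbers}
A class $c\in Y^j(BU)$ is a characteristic class of stable complex vector bundles. If $\xi$ is such a bundle on a closed stably framed $n$-manifold $M$, then its characteristic number is $\langle c(\xi),[M]\rangle\in\pi_{n-j}Y$. By the Pontryagin--Thom theorem, these numbers are exactly the values of $c\colon BU_+\to\Sigma^jY$ on stable homotopy groups. So they all vanish if and only if $c$ is a ghost.
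\end{chunk}

\begin{thm}\label{reduction}
The following are equivalent:
\begin{enumerate}
\item every ghost between finite spectra is null;
\item every ghost $\Sigma^jE\to E'$ with $E$ and $E'$ even finite spectra is null;
\item every ghost $\Sigma^j\Gr_k(\CC^n)_+\to D(\Gr_{k'}(\CC^{n'})_+)$ is null;
\item for every prime $p$ and finite $p$-torsion spectrum $Y$, a class in $Y^*(BU)$ is zero if all its characteristic numbers are zero.
\end{enumerate}
\end{thm}
\begin{proof}
Clearly (1) implies (2). The Schubert decomposition shows that Grassmannians and their duals are even, so (2) implies (3).

Suppose that $f\colon X\to Y$ is a nonzero ghost between finite spectra. By Theorem~\ref{generating} there is a map $g\colon G\to X$ with $G\in\mc{G}r$ and $fg\neq0$. Applying the theorem to $D(fg)$ gives $g'\colon G'\to DY$ with $G'\in\mc{G}r$ and $D(fg)\circ g'\neq0$. Then $Dg'\circ f\circ g\colon G\to DG'$ is a nonzero ghost. Thus (3) implies (1).

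Assume (1), and let $c\in Y^*(BU)$ have vanishing characteristic numbers. By \eqref{numbers} its restriction to each finite subcomplex of $BU$ is a ghost, and hence null. So $c=0$ by \eqref{torsion}, which proves (4).

Finally, suppose that (1) fails. As in the proof of Theorem~\ref{generating}, there is a nonzero ghost $f\colon X\to Y$ of finite spectra with $Y$ $p$-torsion for some $p$. Its extension to $X_p$ is again a ghost, since $\pi_*X_p=\pi_*X\otimes\Z_p$. As $BU$ is $p$-universal, Lemma~\ref{class} gives $c\in(X_p)^*(BU)$ with $f_*c\neq0$. The class $f_*c$ is a ghost, so (4) fails.
\end{proof}

\section{Definable functors and the Ziegler spectrum}
It remains to translate the generating theorem into the language of purity. The translation is formal, given \cite{BW,krcoh}.

\begin{chunk}\label{coherent}
A functor $\Sp\to\ab$ is \emph{coherent} if it is the cokernel of a map $[A,-]\to[B,-]$ with $A$ and $B$ finite. Coherent functors are closed under kernels and cokernels \cite{krcoh}. By completing $B\to A$ to a triangle and dualising, one sees that they are exactly the functors
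\[
F_f(E)=\operatorname{im}\bigl(f_*\colon X_0(E)\to Y_0(E)\bigr),
\]
where $f\colon X\to Y$ is a map of finite spectra. Taking $E=DX$ shows that $F_f=0$ if and only if $f=0$.

A subcategory of $\Sp$ is \emph{definable} if it is the common kernel of a set of coherent functors. We write $\Def(\mc{X})$ for the smallest definable subcategory containing $\mc{X}$. The points of the Ziegler spectrum $\Zg(\Sp)$ are the indecomposable pure injective spectra. Its closed sets correspond bijectively to the definable subcategories \cite{krcoh}, so a set $\mc{X}$ of points is dense exactly when $\Def(\mc{X})=\Sp$.
\end{chunk}

\begin{chunk}\label{definable}
Let $\U$ be a compactly generated triangulated category. We need two facts about definable functors from \cite{BW}. First, if $T\colon\Sp\to\U$ is definable and $C\in\U$ is compact, then $\Hom_\U(C,T-)$ is coherent. Second, $T$ is definable if and only if its composite with the restricted Yoneda functor of $\U$ preserves products and takes filtered homology colimits to filtered colimits. Coherent functors have these two preservation properties \cite{krcoh}.

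For example, let $F$ be coherent, and let $HF\colon\Sp\to\Sp$ send $E$ to the Eilenberg--Mac Lane spectrum of $F(E)$. For each finite spectrum $C$, the functor $H^0(C;-)$ on abelian groups preserves products and filtered colimits. It follows that $HF$ is definable.
\end{chunk}

\begin{prop}\label{dictionary}
Let $\mc{G}$ be a set of finite spectra, and put $\mc{X}=\{\Sigma^jDG:G\in\mc{G},\ j\in\Z\}$. The following are equivalent:
\begin{enumerate}
\item $\mc{G}$ detects maps;
\item $\Def(\mc{X})=\Sp$;
\item for every compactly generated triangulated category $\U$, a natural transformation between definable functors $\Sp\to\U$ is invertible if it is invertible on $\mc{X}$;
\item the indecomposable summands of the spectra $E_p$, for $E\in\mc{X}$ and $p$ prime, form a dense subset of $\Zg(\Sp)$.
\end{enumerate}
\end{prop}
\begin{proof}
The group $F_f(\Sigma^{-j}DG)$ is the image of $f_*\colon[\Sigma^jG,X]\to[\Sigma^jG,Y]$. So by \eqref{coherent}, both (1) and (2) say that a coherent functor which vanishes on $\mc{X}$ is zero.

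Assume (2), and let $\eta\colon T\to T'$ be a transformation of definable functors which is invertible on $\mc{X}$. For compact $C\in\U$, the kernel and cokernel of $\Hom_\U(C,\eta)$ are coherent by \eqref{definable}. They vanish on $\mc{X}$, and hence everywhere. Since $\U$ is compactly generated, $\eta$ is invertible. This proves (3). Conversely, assume (3) and let $F$ be a coherent functor vanishing on $\mc{X}$. Applying (3) to the transformation $0\to HF$ gives $F=0$, which proves (2).

Finally, let $E$ be finite. The spectrum $E_p$ is pure injective by \eqref{pure}. Its endomorphism ring is a finitely generated $\Z_p$-module, so $E_p$ is a finite sum of points of $\Zg(\Sp)$. For a coherent functor $F$, the group $F(E)$ is finitely generated and $F(E_p)=F(E)\otimes\Z_p$. Thus $F$ vanishes on $\mc{X}$ if and only if it vanishes on the points listed in (4). This shows that (2) and (4) are equivalent.
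\end{proof}

For $\mc{G}=\{\Sph\}$, each condition in Proposition~\ref{dictionary} is a form of the generating hypothesis. For the Grassmannians they all hold.

\begin{thm}\label{density}
Let $\mc{X}$ be the set of spectra $\Sigma^jD(\Gr_k(\CC^n)_+)$, each of which is a shift of an even finite spectrum. Then:
\begin{enumerate}
\item $\Def(\mc{X})=\Sp$;
\item a natural transformation between definable functors on $\Sp$ is invertible if it is invertible on $\mc{X}$;
\item the indecomposable summands of the completions of the members of $\mc{X}$ are dense in $\Zg(\Sp)$.
\end{enumerate}
\end{thm}
\begin{proof}
Combine Theorem~\ref{generating}(1) with Proposition~\ref{dictionary}.
\end{proof}

\end{document}
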